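\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\textbf{A necessary and sufficient condition for sharp weighted trace inequalities on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact Riemannian manifold of dimension $n+1$ with boundary, $\rho$ a normalized defining function, and $\sigma\in(0,1)$. We prove that the trace inequality for $W^{1,2}(\rho^{1-2\sigma},M)\hookrightarrow L^{\frac{2n}{n-2\sigma}}(\pa M)$ holds with the half-space constant and a boundary $L^2$ remainder if and only if $\sigma\le 1/2$, or $n=2$, or $(2n-1-2\sigma)H+(2\sigma-1)\rho_{\nu\nu}\le0$ on $\pa M$, where $H$ is the mean curvature. Jin and Xiong had treated $\sigma\le1/2$, and $\sigma>1/2$ for $n\ge4$, totally geodesic boundary and $\rho_{\nu\nu}=0$. We also extend the criterion to weighted $W^{1,p}$ spaces and find the optimal exponents in the remainder.
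\end{abstract}

\section{Introduction}

Sobolev spaces weighted by a power of the distance to the boundary have traces of fractional order, and they appear in extension problems for nonlocal operators; see \cite{Maz,MR,CS}. This paper determines when the critical trace inequality for such a space holds on a compact manifold with the leading constant of the half-space.

We recall the half-space inequality first. Let $n\ge1$, $\sigma\in(0,1)$, $1<p<n/\sigma$, and put
\[
a=p-1-\sigma p\in(-1,p-1),\qquad q=\frac{np}{n-\sigma p}.
\]
Uspenskii's trace theorem and the fractional Sobolev embedding (see \cite{Maz,MR}) give
\be\label{flat}
\|u(\cdot,0)\|_{L^q(\R^n)}^p\le S\int_{\R^{n+1}_+}t^a|\nabla u(x,t)|^p\,\ud x\,\ud t,\qquad u\in C_c^\infty(\overline{\R}{}^{n+1}_+).
\ee
We denote by $S=S(n,\sigma,p)$ the smallest admissible constant. Its value and extremal functions are known for $p=2$, by Lieb \cite{Lieb} and Caffarelli--Silvestre \cite{CS}, and for $a=0$, by Nazaret \cite{Naz}. We shall not need them.

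Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n+1$ with nonempty smooth boundary. A \emph{normalized defining function} is a function $\rho\in C^\infty(\overline M)$ which is positive in the interior and satisfies $\rho=0$ and $|\nabla_g\rho|=1$ on $\pa M$. Let $d$ be the distance to $\pa M$, $\nu$ the unit normal, and $\rho_{\nu\nu}=\nabla_g^2\rho(\nu,\nu)$, so that
\[
\rho=d+\tfrac12\rho_{\nu\nu}d^2+O(d^3).
\]
Let $H$ be the average of the principal curvatures of $\pa M$, with $H=1$ for the Euclidean unit ball.

Jin and Xiong \cite{JX} studied the existence of a constant $A$ such that
\be\label{main2}
\Big(\int_{\pa M}|u|^{\frac{2n}{n-2\sigma}}\,\ud s_g\Big)^{\frac{n-2\sigma}{n}}\le S(n,\sigma,2)\int_M\rho^{1-2\sigma}|\nabla_gu|^2\,\ud v_g+A\int_{\pa M}u^2\,\ud s_g .
\ee
We say that an inequality of this kind \emph{holds} if some $A$ works for all $u\in C^\infty(\overline M)$. It then extends by density to the weighted Sobolev space. They proved that \eqref{main2} holds for $\sigma\le1/2$ and $n\ge2$. For $\sigma>1/2$ they proved it under three further assumptions: $n\ge4$, $\pa M$ is totally geodesic, and $\rho=d+O(d^3)$. Our first theorem decides all cases.

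\begin{thm}\label{thmA}
Let $\sigma\in(0,1)$ and $n>2\sigma$. Let $(M,g)$ be as above and let $\rho$ be a normalized defining function. Then \eqref{main2} holds if and only if $\sigma\le\frac12$, or $n=2$, or
\be\label{cond2}
(2n-1-2\sigma)H+(2\sigma-1)\rho_{\nu\nu}\le0\quad\mbox{on }\pa M.
\ee
\end{thm}

This is a special case of a result on the inequality
\be\label{mainp}
\|u\|_{L^q(\pa M)}^p\le S(n,\sigma,p)\int_M\rho^{a}|\nabla_gu|^p\,\ud v_g+A\|u\|_{L^r(\pa M)}^p,\qquad 0<r<q.
\ee
Define a function on $\pa M$ and two positive exponents by
\[
K=(2n+1-p-\sigma p)H-a\rho_{\nu\nu},\qquad s=\frac{np}{r}-\frac{np}{q},\qquad m=\frac{n-\sigma p}{p-1}.
\]
Here $s$ is the scaling exponent of the remainder, and $m$ is the decay rate of the fundamental solution. We call a number $\gamma>0$ \emph{negligible} if
\[
\gamma>\min\{s,m\},\qquad\mbox{or}\quad \gamma=s<m,\qquad\mbox{or}\quad \gamma=s=m\ \mbox{ and }\ r\le p.
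\]
It will turn out that the remainder absorbs perturbations of the energy vanishing to order $\gamma$ exactly in these cases.

\begin{thm}\label{thmB}
Let $n\ge1$, $\sigma\in(0,1)$, $1<p<n/\sigma$ and $0<r<q$. Let $(M,g)$ be as above and let $\rho$ be a normalized defining function.
\begin{itemize}
\item[(i)] If $1$ is negligible, then \eqref{mainp} holds.
\item[(ii)] If $2$ is negligible and $1$ is not, then \eqref{mainp} holds if and only if $K\le0$ on $\pa M$.
\item[(iii)] If $2$ is not negligible, then \eqref{mainp} holds when $\max K<0$ and fails when $\max K>0$. Validity and failure both occur among the examples with totally geodesic boundary and $\rho=d+O(d^3)$, for which $K\equiv0$.
\end{itemize}
In no case can $S(n,\sigma,p)$ be replaced by a smaller constant.
\end{thm}

\begin{rem}
Let $\sigma>1/2$, $n\ge3$ and $\rho=d+O(d^3)$. Then \eqref{main2} holds if and only if $H\le0$. In particular it holds for every minimal boundary. The obstruction from positive mean curvature was pointed out in \cite[Remark 1.2]{JX}. By Theorem \ref{thmA}, it is absent when $n=2$, and in every dimension it can be removed by a suitable choice of $\rho$.
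\end{rem}

\begin{rem}\label{remp}
For $r=p$ we have $s=\sigma p$, so $\gamma$ is negligible if and only if $\gamma\ge\sigma p$ or $\gamma>m$. Thus \eqref{mainp} with the $L^p$ remainder always holds if $\sigma p\le1$ or $m<1$. Otherwise it is equivalent to $K\le0$, provided that $\sigma p\le2$ or $m<2$. This covers all $1<p\le2$. The only situation that Theorem \ref{thmB} does not classify is $\max K=0$ in (iii), where the examples show that $K$ does not determine the answer.
\end{rem}

\begin{rem}
Theorem \ref{thmB} also improves the remainder in \cite{JX}. Let $p=2$. If $n>1+2\sigma$, then \eqref{mainp} holds for all $(M,g,\rho)$ if and only if $r\ge\frac{2n}{n+1-2\sigma}$. This exponent is less than $2$ when $\sigma<1/2$. If $n>2+2\sigma$, then \eqref{mainp} holds for all $(M,g,\rho)$ satisfying \eqref{cond2} if and only if $r\ge\frac{2n}{n+2-2\sigma}$. This exponent is less than $2$ for every $\sigma$.
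\end{rem}

For $\sigma=1/2$, inequality \eqref{main2} is the theorem of Li--Zhu \cite{LZ}, and the constant is that of Escobar \cite{E} and Beckner \cite{Be}. The corresponding question on closed manifolds was raised by Aubin \cite{Au} and answered by Hebey--Vaugon \cite{HV}, Druet \cite{D1} and Aubin--Li \cite{AL}. Weaker remainders in unweighted inequalities were studied by Druet--Hebey--Vaugon \cite{DHV} and Jin--Xiong \cite{JX2}. Test function expansions involving the mean curvature appear in work on the fractional Yamabe problem \cite{GQ,KMW}, in Tang--Zhou \cite{TZ} for the energy in \eqref{main2}, and in Fern\'andez Bonder--Saintier \cite{FS} for $a=0$. Our proof of necessity is a computation of the same type. The main new point is sufficiency, and we know of no earlier work that weakens the hypotheses of \cite{JX}.

We now outline the proof. The arguments of \cite{LZ,JX} analyze blowing-up minimizers and use a Pohozaev identity. Ours is direct. In suitable collar coordinates, $K$ is the first order coefficient of a scalar weight, and the trace-free second fundamental form only deforms the slices without changing their volume form. Symmetrizing each slice removes this deformation, up to an error of second order. This step is a functional version of the symmetrization in fiber bundles of Morgan--Howe--Harman \cite{MHH}, who build on work of Ros and Gromov. It leaves an inequality on a Euclidean half-ball with a perturbed weight. We prove that inequality by bounding the tail of the energy in terms of the trace and of the deficit in \eqref{flat}. These bounds come from comparison with solutions of a Neumann problem. They require neither uniqueness nor nondegeneracy of extremals, which is why all $p$ can be treated together.

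\begin{notations*}
\mbox{}
\begin{itemize}
\item $X=(x,t)\in\R^{n+1}_+$, $\B_R^+=\{X\in\R^{n+1}_+:|X|<R\}$ and $B_R=\{x\in\R^n:|x|<R\}$. We fix a smooth, radially nonincreasing $\chi$ with $\chi=1$ for $|X|\le1$ and $\chi=0$ for $|X|\ge2$, and put $\chi_R=\chi(\cdot/R)$.
\item On the half-space, $\|u\|_q$ and $\|u\|_r$ refer to the trace of $u$. With $\Lambda=1/S$,
\begin{gather*}
E(u)=\int t^a|\nabla u|^p,\quad \delta(u)=E(u)-\Lambda\|u\|_q^p,\quad T_u(R)=\int_{|X|>R}t^a|\nabla u|^p,\\
\M_\gamma(u)=\int t^a|X|^\gamma|\nabla u|^p,\qquad \N_\gamma(u)=\int t^{a+\gamma}|\nabla u|^p.
\end{gather*}
\item $c$ and $C$ are positive constants independent of the function being estimated. We often use $n+1+a-p=n-\sigma p=m(p-1)$.
\end{itemize}
\end{notations*}

\section{Preliminaries}

Let $\D$ be the completion of $C_c^\infty(\overline\R{}^{n+1}_+)$ in the norm $E^{1/p}$. Suppose that $\Omega\subset\R^{n+1}_+$ satisfies $\lambda\Omega\subset\Omega$ for all $\lambda\ge1$. From $|u(X)|\le|X|\int_1^\infty|\nabla u(\lambda X)|\,\ud\lambda$, Minkowski's inequality and $n+1+a>p$, we get the Hardy inequality
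\be\label{hardy}
\int_\Omega t^a|X|^{-p}|u|^p\le C\int_\Omega t^a|\nabla u|^p,\qquad u\in\D.
\ee
Thus $\D$ is a reflexive space of functions on which \eqref{flat} holds. It contains the compactly supported Lipschitz functions. It is stable under truncations and under multiplication by Lipschitz functions that are constant near infinity. The scaling $u\mapsto R^{n/q}u(R\,\cdot)$ preserves $E$ and $\|\cdot\|_q$.

\begin{lem}
For $u\in\D$ and $R>0$,
\be\label{ext}
\|u(\cdot,0)\|_{L^q(\{x_1>R\})}^p\le CT_u(R).
\ee
If $v$ is Lipschitz on $Z=\B_\va^+\setminus\B_\kappa^+$, then, with $C$ independent of $0<\kappa<\va$,
\be\label{shell}
\int_Zt^a|X|^{-p}|v|^p\le C\int_Zt^a|\nabla v|^p+C\int_{B_\va\setminus B_\kappa}|x|^{-\sigma p}|v(x,0)|^p\,\ud x.
\ee
\end{lem}

\begin{proof}
For \eqref{ext}, reflect $u|_{\{x_1>R\}}$ evenly across $\{x_1=R\}$ and apply \eqref{flat}.

For \eqref{shell}, write $X=R(e\cos\phi,\sin\phi)$ with $e\in\mathbb S^{n-1}$ and $0<\phi<\pi/2$. Then $t^a\ud X=R^{n+a}\sin^a\phi\cos^{n-1}\phi\,\ud R\,\ud\phi\,\ud e$. Since the cosine decreases and $a<p-1$, H\"older's inequality gives, for fixed $R$ and $e$,
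\[
\cos^{n-1}\phi\,|v(\phi)-v(0)|^p\le CR^p\int_0^{\pi/2}|\nabla v|^p\sin^a\phi'\cos^{n-1}\phi'\,\ud\phi'.
\]
Multiply by $R^{n+a-p}\sin^a\phi$ and integrate, using $a>-1$.
\end{proof}

Let $\D_*$ be the set of nonnegative $u\in\D$ whose trace is a nonincreasing function $f$ of $|x|$. For such $u$ we write
\[
F(R)=R^{n/q}f(R).
\]
Note that $R^sF(R)^p=(R^{n/r}f(R))^p$. The monotonicity of $f$ and \eqref{ext} imply
\be\label{Fb}
F(R)\le C\|u\|_q,\qquad R^sF(R)^p\le C\|u\|_r^p,\qquad F(2R)^p\le CT_u(R).
\ee

We turn to the manifold. Let $\bar g$ be the induced metric of $\pa M$, $\pi$ the second fundamental form, and $\pi^\circ=\pi-H\bar g$ its trace-free part.

\begin{prop}\label{collar}
A neighborhood of $\pa M$ can be identified with $\pa M\times[0,\va_0]$ so that
\be\label{normal}
\rho^a|\nabla_gu|^p\,\ud v_g=\Big(1-\frac12Kt+O(t^2)\Big)\,t^a\big(u_t^2+|\nabla u|_{k_t}^2\big)^{p/2}\,\ud s_g\,\ud t .
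\ee
Here $k_t=\bar g-2t\pi^\circ+O(t^2)$ is a smooth family of metrics on $\pa M$, all with volume form $\ud s_g$, and the error is uniform in $u$.
\end{prop}

\begin{proof}
In Fermi coordinates $(y,d)$ we have $g=(\ud d)^2+\bar g-2d\,\pi+O(d^2)$. Define $t$ by $d=t-\frac12H(y)t^2$. Regard $\pi^\circ$ as an endomorphism and put $k_t=\bar g(e^{-2t\pi^\circ}\cdot,\cdot)$. Its volume form is $\ud s_g$ because $\pi^\circ$ is trace-free. Substitution gives
\[
g=(1-Ht)^2(\ud t^2+k_t)+O(t^2),\qquad \rho=t\Big(1+\frac12(\rho_{\nu\nu}-H)t+O(t^2)\Big).
\]
So the coefficient of $t$ in the first factor of \eqref{normal} is $\frac a2(\rho_{\nu\nu}-H)-(n+1-p)H=-\frac12K$.
\end{proof}

By Lemma \ref{iso} there are $R_0>0$ and $C_0\ge0$, with $C_0R_0^2\le1/2$, such that every set of volume $v=|B_R|$, $R\le R_0$, has $k_t$-perimeter at least
\[
I(v):=(1-C_0R^2)|\pa B_R|
\]
for all $t\in[0,\va_0]$. Given $u\ge0$ on the collar, let $U(\cdot,t)$ be the nonincreasing rearrangement of $u(\cdot,t)$ on $(0,|\pa M|)$ with respect to $\ud s_g$. Put $u^*(x,t)=U(|B_1||x|^n,t)$.

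\begin{prop}\label{sym}
If $u\ge0$ is Lipschitz, then $u^*$ is Lipschitz on $B_{R_0}\times[0,\va_0]$, and for almost every $t$,
\[
\int_{B_{R_0}}(1-C_0|x|^2)^p|\nabla_{x,t}u^*|^p\,\ud x\le\int_{\pa M}\big(u_t^2+|\nabla u|_{k_t}^2\big)^{p/2}\,\ud s_g.
\]
\end{prop}

\begin{proof}
Rearrangement is a contraction in $L^\infty$, so $U$ is Lipschitz in $t$. Fix $t$, and choose an increasing family of sets $G_v\subset\pa M$ with $|G_v|=v$ and
\[
\{u(\cdot,t)>U(v,t)\}\subset G_v\subset\{u(\cdot,t)\ge U(v,t)\}.
\]
Let $0<v_1<v_2<|B_{R_0}|$ and $G=G_{v_2}\setminus G_{v_1}$. For $U(v_2,t)<h<U(v_1,t)$, the volume of $\{u(\cdot,t)>h\}$ lies in $[v_1,v_2]$. The coarea formula therefore gives
\be\label{coarea}
\int_G|\nabla u|_{k_t}\,\ud s_g\ge\big(U(v_1,t)-U(v_2,t)\big)\min_{[v_1,v_2]}I .
\ee
Hence $U$ is locally Lipschitz in $v$, and $I|U_v|=(1-C_0|x|^2)|\nabla_xu^*|$ is bounded. This proves the first assertion.

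For all $t'$ we have $\int_0^vU(\cdot,t')\ge\int_{G_v}u(\cdot,t')\,\ud s_g$, with equality at $t'=t$. For almost every $t$, dominated convergence shows that both sides are differentiable at $t'=t$, for every $v<|B_{R_0}|$. Their derivatives must agree, so
\be\label{envelope}
\int_Gu_t\,\ud s_g=\int_{v_1}^{v_2}U_t\,\ud v.
\ee
Put $e(v)=\int_{G_v}(u_t^2+|\nabla u|_{k_t}^2)^{p/2}\,\ud s_g$. Apply Jensen's inequality on $G$, insert \eqref{coarea} and \eqref{envelope}, and let $v_2\downarrow v_1$. We obtain $e'\ge(U_t^2+I^2U_v^2)^{p/2}$ almost everywhere. Since $e$ is nondecreasing, integration in $v$ finishes the proof.
\end{proof}

With $\R^n$ in place of $\pa M$, the same proof gives the classical inequality $E(u^*)\le E(u)$ for nonnegative, compactly supported Lipschitz functions.

\section{Asymptotic analysis}

This section takes place on the half-space. For $\xi,\zeta\in\R^{n+1}$ let
\[
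D(\xi,\zeta)=|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)\ge0 .
\]
For each $\theta>0$ there is $C_\theta$ such that
\be\label{convex}
|\xi-\zeta|^p\le C_\theta D(\xi,\zeta)+\theta|\zeta|^p.
\ee
This follows by homogeneity, since $D$ is continuous and positive on the compact set $\{|\xi-\zeta|=1,\ \theta|\zeta|^p\le1\}$.

For $0\le u\in\D$, the \emph{replacement} of $u$ is the unique minimizer $w$ of $E$ among the functions in $\D$ that have the same trace as $u$ on $B_1$. Comparison with $|w|$ shows that $w\ge0$. Moreover,
\be\label{neu}
\int t^a|\nabla w|^{p-2}\nabla w\cdot\nabla\varphi=0\quad\mbox{for all }\varphi\in\D\mbox{ with zero trace on }B_1.
\ee

\begin{prop}\label{tail}
There is $C=C(n,\sigma,p)$ such that, for all $u\in\D_*$ with $\|u\|_q=1$, all $R>0$ and all $L\ge2$,
\[
T_u(LR)\le C\delta(u)+C\int_{|x|>R}f^q\,\ud x+CL^{-m}F(2R)^p .
\]
\end{prop}

\begin{proof}
By scaling we may take $R=1$. Let $w$ be the replacement of $u$, and put $\tau=\int_{|x|>1}f^q$ and $\delta'=\delta(u)+\Lambda\tau$. By \eqref{flat}, $E(w)\ge\Lambda(1-\tau)^{p/q}\ge\Lambda(1-\tau)$. Taking $\varphi=u-w$ in \eqref{neu}, we find
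\[
\int t^aD(\nabla u,\nabla w)=E(u)-E(w)\le\delta'.
\]
Lemma \ref{exterior} gives $b\ge0$ such that $w(\cdot,0)\ge b$ on $B_3\setminus B_2$ and $T_w(L)\le Cb^pL^{-m}$. Hence, by \eqref{convex},
\be\label{diff}
T_{u-w}(L)\le C_\theta\delta'+C\theta b^pL^{-m}.
\ee
On the boundary set $\{x_1>2,\ |x|<3\}$ we have $b\le f(2)+|u-w|$. So \eqref{ext} and \eqref{diff} with $L=2$ give
\[
b^p\le Cf(2)^p+C_\theta\delta'+C\theta b^p.
\]
Choosing $\theta$ small, we get $b^p\le Cf(2)^p+C\delta'$. The assertion now follows from $T_u\le C(T_{u-w}+T_w)$ and \eqref{diff}.
\end{proof}

Next we estimate the trace. Part (ii) below is a weak-norm remainder estimate of the kind found for $p=2$ by Brezis--Lieb \cite{BL2} and Chen--Frank--Weth \cite{CFW}.

\begin{prop}\label{trace}
There are $c_0,C>0$ such that the following hold for all $u\in\D_*$ and $R>0$.
\begin{itemize}
\item[(i)] $F(R)^p\le C\delta(u)+C\int_{\{t>c_0R\}}t^a|\nabla u|^p$.
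\item[(ii)] If $u=0$ outside $\B_{LR}^+$, where $L\ge1$, then $F(R)^p\le CL^m\delta(u)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $R=1$ and suppose that $h=f(1)>0$. Let $\psi$ be the replacement of $\chi$, and put $\varphi=(h\psi-u)_+$. The trace of $\varphi$ vanishes on $B_1$, and $\|u+\varphi\|_q\ge\|u\|_q$. By \eqref{neu} for $\psi$ and by \eqref{flat},
\be\label{barrier}
\int_{\{h\psi>u\}}t^aD(\nabla u,h\nabla\psi)=E(u)-E(u+\varphi)\le\delta(u).
\ee

(i) By \eqref{convex} and \eqref{barrier}, $E(\varphi)\le C_\theta\delta(u)+\theta h^pE(\psi)$. Choose $c_0$ so that $\psi\not\equiv0$ on $\Omega=\{t>c_0\}$. Since $0\le h\psi\le\varphi+u$, \eqref{hardy} gives $h^p\le CE(\varphi)+C\int_\Omega t^a|\nabla u|^p$. It remains to take $\theta$ small.

(ii) Since $D(0,\zeta)=(p-1)|\zeta|^p$, \eqref{barrier} gives $(p-1)h^pT_\psi(L)\le\delta(u)$. Testing the equation of $\psi$ with $\psi-\chi_L$, we get
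\[
0<E(\psi)=\int t^a|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla\chi_L\le T_\psi(L)^{\frac{p-1}p}\big(L^{m(p-1)}E(\chi)\big)^{\frac1p}.
\]
Thus $T_\psi(L)\ge cL^{-m}$, and (ii) follows.
\end{proof}

\begin{prop}\label{moment}
Let $u\in\D_*$ vanish outside $\B_\va^+$. Then
\be\label{momb}
\M_1(u)\le C\va\,\delta(u)+C_1\N_1(u).
\ee
If $\gamma$ is negligible, then
\be\label{moma}
\M_\gamma(u)\le C\va^\gamma\delta(u)+C\va^{\gamma-s}\|u\|_r^p.
\ee
The constants $C$ and $C_1$ do not depend on $u$ or $\va$.
\end{prop}

\begin{proof}
By scaling we may take $\va=1$. If $f\equiv0$, then $\M_\gamma(u)\le E(u)=\delta(u)$. So we may assume $\|u\|_q=1$, and then $F\le C$. For any $\gamma>0$ put
\[
P=\int_0^1R^{\gamma-1}F^p\,\ud R,\qquad Q=\int_0^1R^{\gamma-1}F^q\,\ud R .
\]
Since $\M_\gamma(u)=\gamma\int_0^1R^{\gamma-1}T_u(R)\,\ud R$, \eqref{Fb} gives $Q\le CP\le C\M_\gamma(u)<\infty$. Multiply the inequality of Proposition \ref{tail} by $R^{\gamma-1}$ and integrate over $(0,1)$. This yields
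\be\label{star}
L^{-\gamma}\M_\gamma(u)\le C\delta(u)+CQ+CL^{-m}P\qquad\mbox{for all }L\ge2.
\ee
In particular, $\M_\gamma(u)\le C\delta(u)+CP$. For $\gamma=1$, Proposition \ref{trace}(i) gives $P\le C\delta(u)+C\N_1(u)$, which proves \eqref{momb}. For \eqref{moma} we consider four cases, which cover all negligible $\gamma$.

\medskip\noindent\textbf{Case 1:} $\gamma>m$. By Proposition \ref{trace}(ii), $F(R)^p\le CR^{-m}\delta(u)$. Hence $P\le C\delta(u)$.

\medskip\noindent\textbf{Case 2:} $\gamma>s$. By \eqref{Fb}, $P\le C\|u\|_r^p$.

\medskip\noindent\textbf{Case 3:} $\gamma=s$ and $r\le p$. By \eqref{Fb},
\[
P=\int_0^1(R^{n/r}f)^p\,\frac{\ud R}R\le C\|u\|_r^{p-r}\int_0^1R^{n-1}f^r\,\ud R\le C\|u\|_r^p.
\]

\noindent\textbf{Case 4:} $\gamma=s<m$. For a large fixed $L$, the last term of \eqref{star} is absorbed by the left side. Thus $\M_\gamma(u)\le C\delta(u)+CQ$. If $F(R)>\theta$, then $R^\gamma\le C\theta^{-p}\|u\|_r^p$ by \eqref{Fb}. Splitting $Q$ according to whether $F\le\theta$ or $F>\theta$, we get
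\[
Q\le\theta^{q-p}P+C\theta^{-p}\|u\|_r^p\le C\theta^{q-p}\M_\gamma(u)+C\theta^{-p}\|u\|_r^p .
\]
A small $\theta$ gives \eqref{moma}.
\end{proof}

By Lemma \ref{exist} there is $W\in\D_*$, radial in $x$, with $\|W\|_q=1$ and $E(W)=\Lambda$. We need its exact rate of decay. Truncations are used for this purpose in related problems by V\'etois \cite{V} and Brasco--Mosconi--Squassina \cite{BMS}.

\begin{prop}\label{decay}
We have $T_W(R)\le C(1+R)^{-m}$ for $R>0$. Moreover,
\[
\int_{\{R<|X|<2R,\ t>cR\}}t^a|\nabla W|^p\ge cR^{-m}\qquad\mbox{for }R\ge1.
\]
\end{prop}

\begin{proof}
Let $f$ be the trace of $W$. The Euler--Lagrange equation is
\be\label{EL}
\int t^a|\nabla W|^{p-2}\nabla W\cdot\nabla\varphi=\Lambda\int_{\R^n}f^{q-1}\varphi,\qquad\varphi\in\D.
\ee
The function $\phi(h)=\int f^{q-1}\min\{f,h\}$ is concave on $(0,\infty)$, with $0<\phi\le1$ and $\phi(0+)=0$. By \eqref{EL}, $E(\min\{W,h\})=\Lambda\phi(h)$. Hence
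\be\label{phi}
\|\min\{f,h\}\|_q^p\le\phi(h).
\ee
Put $b=q/p-1$. For almost every $h$ we obtain $\phi-h\phi'=\int_{\{f\le h\}}f^q\le\phi^{1+b}$. This says that $h^b(\phi^{-b}-1)$ is nonincreasing. That function is positive for small $h$, so it is bounded away from zero as $h\to0$. Therefore $\phi(h)\le Ch$.

Taking $h=f(R)$ in \eqref{phi} gives $f(R)^{p-1}R^{n-\sigma p}\le C$. Thus $F(R)^p\le CR^{-m}$ and $\int_{|x|>R}f^q\le CR^{-mq/p}$. Since $\delta(W)=0$, Proposition \ref{tail} yields the upper bound.

For $R\ge1$, take $\varphi=\chi_R$ in \eqref{EL} to get
\[
\int_{\{R<|X|<2R\}}t^a|\nabla W|^{p-1}\ge cR .
\]
By H\"older's inequality and the upper bound, the region $t\le\theta R$ contributes at most $C\theta^{(1+a)/p}R$. Fix $\theta$ so that this is at most $cR/2$. H\"older's inequality on the remaining region gives the lower bound.
\end{proof}

\section{Proofs of the main theorems}

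We first prove an inequality on small half-balls, with no condition on the curved part of the boundary.

\begin{prop}\label{local}
Let $\beta>0$, let $\gamma$ be negligible, and let $\omega$ be one of the functions
\[
1,\qquad 1-\beta|X|^\gamma,\qquad 1+\beta(C_1t-|X|),
\]
where $C_1$ is the constant in \eqref{momb}. For every sufficiently small $\va>0$ there is $A$ such that
\[
\Lambda\|f\|_{L^q(B_\va)}^p\le\int_{\B_\va^+}t^a\omega|\nabla v|^p+A\|f\|_{L^r(B_\va)}^p
\]
for all nonnegative Lipschitz functions $v$ on $\B_\va^+$ with radially nonincreasing trace $f$.
\end{prop}

\begin{proof}
Let $\va\le1$ be small. Then $\frac12\le\omega\le2$ on $\B_\va^+$, and by Proposition \ref{moment},
\be\label{compact}
\int t^a\omega|\nabla u|^p\ge\Lambda\|u\|_q^p+\frac12\delta(u)-C\|u\|_r^p
\ee
for all $u\in\D_*$ vanishing outside $\B_\va^+$. Fix such an $\va$.

For $\theta\in(0,1)$ put $\kappa=\va e^{-1/\theta}$, $Z=\B_\va^+\setminus\B_\kappa^+$ and
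\[
u=v\,\min\{1,\theta\log(\va/|X|)\}\quad\mbox{in }\B_\va^+,\qquad u=0\quad\mbox{elsewhere}.
\]
Then $u\in\D_*$ and $u=v$ in $\B_\kappa^+$. The constants $C$ below do not depend on $\theta$. On $Z$, convexity gives
\[
|\nabla u|^p\le\Big(|\nabla v|+\frac{\theta v}{|X|}\Big)^p\le(1+\theta)^{p-1}\Big(|\nabla v|^p+\frac{\theta v^p}{|X|^p}\Big).
\]
By \eqref{shell} and $\sigma p<n$, it follows that
\[
\int_Zt^a\omega|\nabla u|^p\le(1+C\theta)\int_Zt^a\omega|\nabla v|^p+Cf(\kappa)^p.
\]
Divide by $1+C\theta$ and add the integral over $\B_\kappa^+$. We obtain
\be\label{cut}
\int_{\B_\va^+}t^a\omega|\nabla v|^p\ge\int t^a\omega|\nabla u|^p-C\theta\,T_u(\kappa)-Cf(\kappa)^p.
\ee

We claim that
\be\label{cuttail}
T_u(\kappa)\le C\delta(u)+Cf(\kappa/2)^p.
\ee
This is trivial if $\|u\|_q=0$. Otherwise we may assume $\|u\|_q=1$ by homogeneity. Then $\tau=\int_{|x|>\kappa/2}u(x,0)^q\,\ud x$ satisfies $\tau\le\tau^{p/q}\le Cf(\kappa/2)^p$. So \eqref{cuttail} follows from Proposition \ref{tail} with $L=2$ and $R=\kappa/2$.

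Combine \eqref{compact}, \eqref{cut} and \eqref{cuttail}, and fix $\theta$ so small that the coefficient of $\delta(u)$ is nonnegative. Then
\[
\int_{\B_\va^+}t^a\omega|\nabla v|^p\ge\Lambda\|u\|_q^p-C\|f\|_{L^r(B_\va)}^p-Cf(\kappa/2)^p.
\]
To conclude, note that $\|f\|_{L^q(B_\va)}^p\le\|u\|_q^p+Cf(\kappa)^p$ because $p<q$, and that $|B_{\kappa/2}|f(\kappa/2)^r\le\|f\|_{L^r(B_\va)}^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $K_*=\max_{\pa M}K$.

\medskip\noindent\textbf{Step 1.} \emph{Sufficiency.} Replacing $u\in C^\infty(\overline M)$ by $|u|$, we may assume that $u$ is nonnegative and Lipschitz. Use $K\le K_*$ in \eqref{normal}, and apply Proposition \ref{sym} on each slice. For small $\va$ this gives
\be\label{reduce}
\int_M\rho^a|\nabla_gu|^p\,\ud v_g\ge\int_{\B_\va^+}t^a\Big(1-\frac12K_*t-C|X|^2\Big)|\nabla u^*|^p,
\ee
with $C$ independent of $u$ and $\va$. For small $\va$, the factor in parentheses is bounded below by a weight $\omega$ allowed in Proposition \ref{local} in each of the following cases:
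\begin{itemize}
\item if $1$ is negligible, take $\omega=1-\beta|X|$ with $\beta$ large;
\item if $2$ is negligible and $K_*\le0$, take $\omega=1-\beta|X|^2$ with $\beta$ large;
\item if $K_*<0$, take $\omega=1+\beta(C_1t-|X|)$ with $\beta=-K_*/(2C_1)$.
\end{itemize}
Let $f=u^*(\cdot,0)$. By equimeasurability, $\|f\|_{L^r(B_\va)}\le\|u\|_{L^r(\pa M)}$ and
\[
\|u\|_{L^q(\pa M)}^p\le\|f\|_{L^q(B_\va)}^p+|\pa M|^{p/q}f(\va)^p\le\|f\|_{L^q(B_\va)}^p+C_\va\|u\|_{L^r(\pa M)}^p.
\]
Proposition \ref{local} with $v=u^*$ now gives \eqref{mainp} in all three cases.

\medskip\noindent\textbf{Step 2.} \emph{Test functions.} Fix a small $\va$, and let $\mu\to0$ in
\[
u_\mu(X)=\chi_\va(X)\,\mu^{-n/q}W(X/\mu)\in\D_*.
\]
Let $F_\mu$ be the function $F$ associated with $u_\mu$. Proposition \ref{decay}, \eqref{hardy} and \eqref{Fb} give
\begin{gather}
E(u_\mu)=\Lambda+O(\mu^m),\qquad\|u_\mu\|_q=1+O(\mu^m),\label{test1}\\
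T_{u_\mu}(R)+F_\mu(R)^p\le C(1+R/\mu)^{-m}.\label{test2}
\end{gather}
Since $\|u_\mu\|_r^r=C\int_0^{2\va}(R^sF_\mu^p)^{r/p}\,\ud R/R$, we have
\[
\|u_\mu\|_r^p\le\begin{cases}C\mu^{\min\{s,m\}},&s\ne m,\\ C\mu^m|\log\mu|^{p/r},&s=m.\end{cases}
\]
Summing the lower bound of Proposition \ref{decay} over dyadic shells, we also have
\[
\N_\gamma(u_\mu)\ge\begin{cases}c\mu^\gamma,&\gamma<m,\\ c\mu^m|\log\mu|,&\gamma=m.\end{cases}
\]
If $\gamma$ is not negligible, then either $\gamma<s$ and $\gamma\le m$, or $\gamma=s=m$ and $r>p$. In both cases
\be\label{dominate}
\mu^m+\|u_\mu\|_r^p=o\big(\N_\gamma(u_\mu)\big).
\ee

\noindent\textbf{Step 3.} \emph{Necessity.} Let $y_0\in\pa M$. Transplant $u_\mu$ to $M$ using normal coordinates $x$ of $\bar g$ at $y_0$ and the coordinate $t$ of Proposition \ref{collar}. By approximation, $u_\mu$ is admissible in \eqref{mainp}. In these coordinates
\[
\ud s_g=(1+O(|x|^2))\,\ud x,\quad k_t^{ij}=\delta_{ij}+2t\pi^\circ_{ij}(y_0)+O(|X|^2),\quad K=K(y_0)+O(|x|).
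\]
Hence \eqref{normal} gives
\[
\begin{split}
\int_M\rho^a|\nabla_gu_\mu|^p\,\ud v_g={}&E(u_\mu)-\frac12K(y_0)\N_1(u_\mu)+O(\M_2(u_\mu))\\
&+p\sum_{i,j=1}^n\pi^\circ_{ij}(y_0)\int t^{a+1}|\nabla u_\mu|^{p-2}\pa_iu_\mu\,\pa_ju_\mu .
\end{split}
\]
The sum vanishes, because $u_\mu$ is radial in $x$ and $\pi^\circ$ is trace-free. By \eqref{test2},
\[
\M_2(u_\mu)+\int_{\R^n}|x|^2u_\mu^q\,\ud x\le CJ_\mu,\qquad J_\mu:=\int_0^{2\va}R(1+R/\mu)^{-m}\,\ud R\to0.
\]
In particular, the energy of $u_\mu$ on $M$ tends to $\Lambda$, while $\|u_\mu\|_{L^q(\pa M)}\to1$ and $\|u_\mu\|_{L^r(\pa M)}\to0$. So $S$ cannot be lowered.

Suppose that $1$ is not negligible, so that $m\ge1$. We have $J_\mu=o(\mu)$ if $m>1$, and $J_\mu=O(\mu)$ if $m=1$. In both cases $J_\mu=o(\N_1(u_\mu))$. If \eqref{mainp} holds, then \eqref{test1} and \eqref{dominate} yield
\[
1\le1-\frac S2K(y_0)\N_1(u_\mu)+o\big(\N_1(u_\mu)\big).
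\]
Therefore $K(y_0)\le0$. If $2$ is not negligible, then neither is $1$. So only the examples in (iii) remain.

\medskip\noindent\textbf{Step 4.} \emph{The examples.} Let $M=\mathbb T^n\times[0,1]$ be flat, with $\rho=d$ near $\pa M$. Then \eqref{normal} has $K=0$ and no error term, and $C_0=0$ by Lemma \ref{iso}. Thus \eqref{reduce} holds with the factor $1$, and Step 1 with $\omega=1$ proves \eqref{mainp}.

Now change the data near $t=0$ to
\[
g=e^{-2t^2}(|\ud x|^2+\ud t^2),\qquad\rho=te^{-t^2}.
\]
The boundary is still totally geodesic, and $\rho=d+O(d^3)$. We have
\[
\int_M\rho^a|\nabla_gu_\mu|^p\,\ud v_g=\int t^ae^{-(n-\sigma p)t^2}|\nabla u_\mu|^p\le E(u_\mu)-c\,\N_2(u_\mu).
\]
If $2$ is not negligible, then \eqref{test1} and \eqref{dominate} show that \eqref{mainp} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $p=r=2$. Then $s=2\sigma<2$, so $2$ is negligible, and $K$ is the left side of \eqref{cond2}. By Remark \ref{remp}, $1$ is negligible if and only if $\sigma\le1/2$ or $n<1+2\sigma$. When $\sigma>1/2$ and $n>2\sigma$, the latter condition means $n=2$. Apply parts (i) and (ii) of Theorem \ref{thmB}.
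\end{proof}

\appendix
\section{Appendix}

\subsection{An isoperimetric inequality}

For a single metric the next lemma is well known; see Morgan--Johnson \cite{MJ} and Druet \cite{D2}. We give the standard argument because we need uniformity in $t$.

\begin{lem}\label{iso}
Let $k_t$, $0\le t\le\va_0$, be a smooth family of metrics on a closed $n$-manifold. There are $R_0>0$ and $C_0\ge0$ such that, for all $t$ and all $R\le R_0$, every set of $k_t$-volume $|B_R|$ has $k_t$-perimeter at least $(1-C_0R^2)|\pa B_R|$. If the metrics are flat, one can take $C_0=0$.
\end{lem}

\begin{proof}
For $n=1$, a set of small positive length has perimeter at least $2$. Let $n\ge2$, $\alpha=1-1/n$ and $c_n=n|B_1|^{1/n}$. B\'erard and Meyer \cite{BM} proved that, on a closed manifold and for each $c<c_n$, all sets of sufficiently small volume satisfy $\mathrm{Per}(G)\ge c|G|^\alpha$. The metrics $k_t$ are uniformly equivalent. Hence, for all $t$ and all $v$ below a threshold independent of $t$,
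\[
\iota:=\inf\big\{\mathrm{Per}_{k_t}(G)/|G|^\alpha:0<|G|\le v\big\}\ge c>0,
\]
with $c$ independent of $t$ and $v$. It suffices to show that $\iota\ge c_n(1-Cv^{2/n})$, so assume $\iota<c_n$. By the quoted theorem for $k_t$, the volumes in a minimizing sequence stay away from zero. Compactness in $BV$ then gives a minimizer $G$, of volume $v'\in(0,v]$.

Let $y$ be a density point of $G$, and put $V(R)=|G\cap B(y,R)|>0$, where $B(y,R)$ is the geodesic ball. For almost every $R$ below the injectivity radius, the perimeters of $G\cap B(y,R)$ and $G\setminus B(y,R)$ add up to $\mathrm{Per}(G)+2V'(R)$. Hence
\[
2V'\ge\iota\big(V^\alpha+(v'-V)^\alpha-(v')^\alpha\big)\ge c\min\{V,v'-V\}^\alpha.
\]
Integration shows that $G\subset B(y,Cv^{1/n})$ up to a null set. In normal coordinates on this ball, $k_t$ agrees with the Euclidean metric up to a factor $1+O(v^{2/n})$, uniformly in $t$. There is no error if $k_t$ is flat. The Euclidean isoperimetric inequality completes the proof.
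\end{proof}

\subsection{Degenerate elliptic equations in exterior domains}

Since $-1<a<p-1$, the weight $|t|^a$ on $\R^{n+1}$ is of Muckenhoupt class $A_p$. Consequently, a nonnegative weak solution of $\mathrm{div}(|t|^a|\nabla w|^{p-2}\nabla w)=0$ in a domain is continuous and satisfies $\sup w\le C\inf w$ on each compact subset, with $C$ independent of $w$. See \cite[Chapters 3, 6 and 15]{HKM}.

\begin{lem}\label{exterior}
Let $0\le w\in\D$ satisfy \eqref{neu}. There is $b\ge0$ such that $w(\cdot,0)\ge b$ on $B_3\setminus B_2$ and $T_w(L)\le C(n,\sigma,p)\,b^pL^{-m}$ for all $L\ge2$.
\end{lem}

\begin{proof}
The even extension of $w$ in $t$ is a weak solution in $\{|X|>1\}$. Let $b$ be its minimum on $\{3/2\le|X|\le3\}$. By the Harnack inequality, $w\le\Gamma:=Cb|X|^{-m}$ on this set.

The field $t^a|\nabla\Gamma|^{p-2}\nabla\Gamma$ is a constant multiple of $t^aX/|X|^{n+1+a}$. Away from the origin it is divergence free and has no flux through $\{t=0\}$. Also $\min\{1,|X|^{-m}\}\in\D$. Let $\varphi=(w-\Gamma)_+$ for $|X|>3/2$, and $\varphi=0$ otherwise. Then $\varphi\in\D$, and it is a test function for both $w$ and $\Gamma$. Thus
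\[
\int_{\{\varphi>0\}}t^a\big(|\nabla w|^{p-2}\nabla w-|\nabla\Gamma|^{p-2}\nabla\Gamma\big)\cdot(\nabla w-\nabla\Gamma)=0.
\]
Strict monotonicity gives $\varphi=0$, so $w\le\Gamma$ for $|X|\ge3/2$.

Finally, test \eqref{neu} with $\eta^pw$, where $0\le\eta\le1$, $\eta=0$ on $\B_{3L/4}^+$, $\eta=1$ outside $\B_L^+$, and $|\nabla\eta|\le C/L$. Young's inequality gives
\[
T_w(L)\le CL^{-p}\int_{\B_L^+\setminus\B_{3L/4}^+}t^aw^p\le Cb^pL^{n+1+a-p-mp}=Cb^pL^{-m}.\qedhere
\]
\end{proof}

\subsection{Existence of an extremal function}

The following proof combines Lieb's rearrangement method \cite{Lieb} with Maz'ya's truncation method \cite{Maz}.

\begin{lem}\label{exist}
There is $W\in\D_*$, radial in $x$, with $\|W\|_q=1$ and $E(W)=\Lambda$.
\end{lem}

\begin{proof}
By symmetrization, there are $u_j\in\D_*$, radial in $x$, with $\|u_j\|_q=1$ and $E(u_j)\to\Lambda$. Let $f_j$ be their traces. For fixed $j$ put $b_i=2^i|\{f_j>2^{i+1}\}|^{1/q}$, $i\in\mathbb Z$. Applying \eqref{flat} to $\min\{(u_j-2^i)_+,2^i\}$ and summing, we get $\sum_ib_i^p\le SE(u_j)\le C$. On the other hand, $1\le4^q\sum_ib_i^q$. Since $q>p$, it follows that $\sup_ib_i\ge c$. After scaling we may therefore assume $f_j(1)\ge c$.

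We have $f_j\le C|x|^{-n/q}$. By weak compactness and Helly's theorem, we may pass to a subsequence such that $u_j\rightharpoonup W$ in $\D$ and $f_j$ converges almost everywhere to the trace $f$ of $W$. Then $W\in\D_*$ is radial in $x$, $E(W)\le\Lambda$, and $z:=\|f\|_q^q\in(0,1]$. The Brezis--Lieb lemma \cite{BL1} gives $\|f_j-f\|_q^q\to1-z$.

Let $\Phi_L(h)=\min\{(h-1/L)_+,L\}$. At almost every point, at least one of $\Phi_L(u_j)$ and $u_j-\Phi_L(u_j)$ has zero gradient. Their energies therefore add up to $E(u_j)$, and
\[
SE(u_j)\ge\|\Phi_L(f_j)\|_q^p+\|f_j-\Phi_L(f_j)\|_q^p.
\]
For fixed $L$, the functions $\Phi_L(f_j)$ are uniformly bounded and supported in a fixed ball. So they converge to $\Phi_L(f)$ in $L^q$. Letting $j\to\infty$ and then $L\to\infty$, we obtain $1\ge z^{p/q}+(1-z)^{p/q}$. Since $p<q$ and $z>0$, this forces $z=1$.
\end{proof}

\end{document}
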